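\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\edim}{edim}

\begin{document}

\title{Non-free Rational Curves in General Hypersurfaces}
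\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-free morphisms of degree $e$ from $\PP^1$ to a general Fano hypersurface of degree $3\le d\le n-1$ in $\PP^n$ form a family of dimension at most $n+6\sqrt{dn}\,e$, and that for fixed $d$ the order of magnitude $\sqrt n\,e$ is attained. More generally, the morphisms along which the tangent bundle has a summand of degree less than $\rho$ form a family of the expected dimension, up to an error $O(\sqrt{dn}\,e)$, and also up to an error $O(n^{2/3}e+n)$ independent of $d$. For general hypersurfaces, this replaces the bounds of Browning and Sawin \cite{bs} by asymptotically sharp ones.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\CC$. For a smooth hypersurface $X\subset\PP^n$ of degree $d\ge 3$ and an integer $e\ge1$, let $\Mor_e(\PP^1,X)$ be the scheme of morphisms $f:\PP^1\to X$ of degree $e$. Each of its components has dimension at least $e(n+1-d)+n-1$. When $X$ is general and $d\le n-2$, it is an irreducible local complete intersection of exactly this dimension. This is a theorem of Riedl and Yang \cite{ry}, which extends earlier results of Harris, Roth, and Starr \cite{hrs} and of Beheshti and Mohan Kumar \cite{bk}. Much less is known about the size of its singular locus, or about how often $f^*T_X$ is far from balanced. These are the questions studied here.

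Following Browning and Sawin \cite{bs}, we call $f$ {\em $\rho$-free} if every line bundle summand of $f^*T_X$ has degree at least $\rho$. Let
$$Z_\rho=Z_\rho(X,e)\subset \Mor_e(\PP^1,X)$$
be the closed set of morphisms which are not $\rho$-free. Thus $Z_0$ is the locus of non-free morphisms. If $\Mor_e(\PP^1,X)$ has dimension $e(n+1-d)+n-1$, then $Z_{-1}$ is its singular locus. For $\rho$ proportional to $e$, the sets $Z_\rho$ are the geometric analogues of the sets of rational points of small freeness in Peyre's version of Manin's conjecture \cite{peyre}.

If $0\le\rho\le \frac{e(n+1-d)}{n-1}$, then every component of $Z_\rho$ has dimension at least
$$\edim(\rho):=(n-1)(\rho+1)-1$$
(see Section 2.1), and we refer to this number as the {\em expected dimension} of $Z_\rho$. It does not depend on $e$. It is often exceeded, for instance by the multiple covers of a non-free line.

\begin{question}
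By how much does the dimension of $Z_\rho$ exceed the expected dimension when $X$ is general? In particular, how large are the non-free locus and the singular locus of $\Mor_e(\PP^1,X)$?
\end{question}

Browning and Sawin \cite{bs} bound $\dim Z_\rho$ by the circle method, for every smooth $X$ with $n+1>3(d-1)2^{d-1}$. For the singular locus they obtain codimension roughly $\frac{ne}{2^{d-2}(d-1)}$ when $n$ and $e$ are large. This is a fixed fraction of the dimension of the whole space, and it leaves room for a singular locus of dimension comparable to $ne$. For general $X$, a bend-and-break argument of Starr and Tian applies in a larger range of degrees, but gives a codimension which does not grow with $e$ (see the discussion in \cite[Section 1]{bs}). Lehmann, Riedl, and Tanimoto \cite{lrt} study, on arbitrary varieties, when loci of this kind have linearly growing codimension. In degree one, Beheshti and Mohan Kumar show that the non-free lines through any point of a general hypersurface form a family of dimension less than $\sqrt{2n}$ (\cite[Theorem 1.5]{bk}).

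Our main result is the following.

\begin{theorem}\label{main}
Let $3\le d\le n-1$ and $e\ge1$, and let $X$ be a general hypersurface of degree $d$ in $\PP^n$. Then for every integer $\rho$ with $0\le\rho\le \frac{e(n+1-d)}{n-1}$,
$$0\ \le\ \dim Z_\rho-\edim(\rho)\ \le\ \min\left(6\sqrt{dn}\;e,\ \ 16\,n^{2/3}e+2n\right).$$
\end{theorem}

If $X$ is very general, the conclusion holds for all $e$ at once. As $n$ and $e$ grow, the error becomes negligible compared to $\dim\Mor_e(\PP^1,X)$ as long as the index $n+1-d$ grows faster than $n^{2/3}$. Some generality assumption is needed: on the Fermat hypersurface, $Z_0$ has dimension at least about $\frac{d-2}{d-1}ne$ for large $n$ and $e$ (Remark \ref{fermat}).

An error term of order $\sqrt n\,e$ is also needed, whichever hypersurface is chosen.

\begin{theorem}\label{lower}
Let $X\subset\PP^n$ be any smooth hypersurface of degree $d\ge3$, with $n\ge d^2$. Then for every $e\ge2$,
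$$\dim Z_{-1}\ \ge\ \left(\sqrt{2n}-\frac32\right)\left\lfloor \frac e2\right\rfloor-(d-3)e.$$
\end{theorem}

Together, the two theorems determine the order of magnitude of the singular and non-free loci in the regime considered in \cite{bs}, where $d$ is fixed and $n$ and $e$ are large.

\begin{corollary}\label{maincor}
If $X\subset\PP^n$ is a general hypersurface of degree $d\ge3$, with $n\ge25d^2$ and $e\ge2$, then
$$\tfrac14\sqrt n\;e\ \le\ \dim\Sing\Mor_e(\PP^1,X)\ \le\ \dim Z_0\ \le\ n+6\sqrt{dn}\;e.$$
\end{corollary}

We do not determine the best constant in front of $\sqrt n\,e$, and we do not know whether it can be taken independent of $d$.

The proof of Theorem \ref{main} uses the variational method of Clemens \cite{clemens}, Ein \cite{ein}, and Voisin \cite{voisin}, in which a curve is deformed together with the hypersurface. In \cite{voisin,pacienza,cr} the method is refined by attaching a distinguished line to each point of a subvariety. Here we attach a linear space, read off from the splitting type of $f^*T_{\PP^n}$. The other ingredient is an inequality between two splitting types (Proposition \ref{compare}), which we prove by a version of Castelnuovo's general position argument.

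\section{Background and Summary}

\subsection{Preliminaries}

We write $\cO$ for $\cO_{\PP^1}$ and $y_+$ for $\max(y,0)$. For a coherent sheaf $E$ on $\PP^1$ and a real number $s$, put
$$\deg_sE=\deg E-s\rk E.$$
This is additive in exact sequences. If $E=\bigoplus\cO(a_i)$ is a vector bundle, let $E_{>s}$ be the sum of the summands with $a_i>s$, and put
$$\tau_s(E)=\deg_sE_{>s}=\sum_i(a_i-s)_+.$$
We use the following elementary facts without further comment.
\begin{enumerate}
\item A homomorphism of bundles $E\to E'$ sends $E_{>s}$ into $E'_{>s}$.
\item $\tau_s(E)$ is the maximum of $\deg_s$ on the subsheaves of $E$.
\item A subsheaf of a trivial bundle has degree at most $0$. Hence if $E$ is such a subsheaf, every quotient of $E$ has degree at least $\deg E$.
\end{enumerate}

Let $\PP^n$ be the space of lines in $V=\CC^{n+1}$, and let $S_j=\Sym^jV^*$. We identify $\Sym^jV$ with $S_j^*$ by the rule $\langle G,v^j\rangle=G(v)$. For $\ell\in V^*$ and $\psi\in\Sym^jV$, the contraction $\ell\ctr\psi\in\Sym^{j-1}V$ is defined by $\langle G,\ell\ctr\psi\rangle=\langle\ell G,\psi\rangle$. If $\Pi\subset V$ is a subspace, then $\psi\in\Sym^j\Pi$ if and only if $\ell\ctr\psi=0$ for all $\ell\in\Pi^\perp$.

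From now until Section 6, we assume $3\le d\le n-1$. Let $F\in S_d$ define a smooth hypersurface $X$, and let $f:\PP^1\to X$ have degree $e$. Set
$$L=f^*\cO_{\PP^n}(-1)\subset V\otimes\cO,\qquad A=(V\otimes\cO)/L.$$
The bundle $A$ is globally generated, of rank $n$ and degree $e$. Let $\widehat T$ be the kernel of the surjection $dF:V\otimes\cO\to\cO((d-1)e)$, so that $f^*T_X=(\widehat T/L)(e)$. Quotients of $f^*T_X$ isomorphic to $\cO(a)$ correspond to subbundles
$$L\subset\Lambda\subset\widehat T\quad\text{with}\quad \widehat T/\Lambda\cong\cO(a-e).$$
We say that $(F,f,\Lambda)$ is an {\em admissible triple of type $a$} if, in addition, $f$ is birational onto its image and $a<e$. The condition $a<e$ always holds for the smallest summand of $f^*T_X$, since this bundle has rank $n-1$ and degree $e(n+1-d)<e(n-1)$.

For an admissible triple, put $Q=(V\otimes\cO)/\Lambda$. This is a globally generated bundle of rank $2$ and degree
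$$\lambda=(d-2)e+a.$$
In particular, only finitely many types occur for a given $e$. Its dual $Q^*\subset V^*\otimes\cO$ fits into an exact sequence
\begin{equation}\label{Qseq}
0\to\cO(-(d-1)e)\xrightarrow{\ dF\ }Q^*\to\cO(e-a)\to0.
\end{equation}
Define a linear map $\nabla:\Sym^{d-1}V\to V^*$ by $\nabla(g)(v)=\langle\partial_vF,g\rangle$. It is onto, because the partial derivatives of $F$ are linearly independent. It carries $L^{d-1}\subset\Sym^{d-1}V\otimes\cO$ isomorphically onto the first term of \eqref{Qseq}. Set
$$\widetilde B=\nabla^{-1}(Q^*)\subset\Sym^{d-1}V\otimes\cO,\qquad B=\widetilde B/L^{d-1}.$$
Then there is an exact sequence
\begin{equation}\label{Bseq}
0\to(\ker\nabla)\otimes\cO\to B\to\cO(e-a)\to0,
\end{equation}
so $B$ is globally generated of degree $e-a$.

Finally, for a real number $s\ge1$, let $\Pi_s\subset V\otimes\cO$ be the preimage of $A_{>s}$. When $s$ is fixed, we write
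$$\Pi=\Pi_s,\quad p=\rk\Pi,\quad A'=(V\otimes\cO)/\Pi,\quad\delta=\deg A',\quad D_j=\Sym^j\Pi/(L^{j-1}\cdot\Pi).$$
The summands of $A'$ have degrees in $[0,s]$, and
\begin{equation}\label{small}
0\le\delta\le e,\qquad p-1\le e/s.
\end{equation}

To explain the expected dimension, note that $f\in Z_\rho$ if and only if $H^1(f^*T_X(-\rho-1))\ne0$. Assume that
$$\chi:=\chi(f^*T_X(-\rho-1))=e(n+1-d)-(n-1)\rho$$
is non-negative. Locally on $\Mor_e(\PP^1,X)$, the set $Z_\rho$ is then the locus where a map of free modules of ranks $k+\chi$ and $k$ is not surjective. Such a locus has codimension at most $\chi+1$ at each of its points. Therefore
\begin{equation}\label{expected}
Z_\rho\ne\emptyset\ \Longrightarrow\ \dim Z_\rho\ge e(n+1-d)+n-1-(\chi+1)=\edim(\rho).
\end{equation}

\subsection{Outline of proof of Theorem \ref{main}}

Multiple covers are easy to count, so the problem is to bound families of admissible triples with $F$ fixed and general. We regard $(L,\Lambda,\Pi)$ as a curve in a variety of flags. Since $F$ is general, this curve follows every first order deformation of $F$, and so the directions in which it cannot move with $F$ fixed are dual to a subsheaf of $\Sym^dV\otimes\cO$. The action of $\GL(V)$ shows that most of this subsheaf lies in $A'\otimes B$. In Section 3 we deduce that the dimension of the family is at most
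$$(n-1)a+(2n-3)s+(n+1-p)\bigl(\tau_s(B)-\tau_s(A)\bigr),$$
up to terms which do not involve $n$. The negative term in $\tau_s(A)$ is what we gain by carrying $\Pi$ along.

In Section 4 we show that this gain cancels the loss: $\tau_s(B)\le\tau_s(A)$ whenever $a\ge-1$. This holds on every smooth hypersurface. The remaining terms are $O(de^2/s+de)$, and in Section 5 we choose $s$ to balance them against $2ns$.

\section{Deformations of flags along rational curves}

Fix $e$, $a$, and a real number $s\ge1$. The admissible triples of type $a$ and degree $e$ form an algebraic set $\cI$ of finite type. It is locally closed in the product of $S_d$ with the space of morphisms from $\PP^1$ to the variety of flags of dimensions $1$ and $n-1$ in $V$. The connected group $\GL(V)$ acts on $\cI$, compatibly with the projection to $S_d$.

By generic smoothness and Noetherian induction, $\cI$ is a finite union of smooth, irreducible, $\GL(V)$-invariant locally closed subsets $M$, such that the splitting type of $A$ is constant on $M$, and $M\to S_d$ is either smooth or not dominant. We call $M$ a {\em dominant stratum} if $M\to S_d$ is smooth. For general $F$, every point of $\cI$ over $F$ lies in the fiber $M_F$ of a dominant stratum. Since $A$ has constant splitting type on $M$, the bundles $\Pi$ form a subbundle on $\PP^1\times M$, by cohomology and base change.

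For the rest of this section, $(F,f,\Lambda)$ is a point of a dominant stratum $M$. The first lemma is essentially due to Clemens \cite{clemens}; the lifting argument in its proof is that of \cite[Proposition 3.2]{bk}.

\begin{lemma}\label{clemens}
We have $a\ge-e$. Hence $\deg B\le2e$.
\end{lemma}

\begin{proof}
Every $G\in S_d$ lifts to a tangent vector of $M$. Differentiating the equation $F\circ f=0$ shows that $f^*G$ is in the image of $dF:H^0(f^*T_{\PP^n})\to H^0(\cO(de))$. The map $dF$ factors through $Q(e)$, so for $j\ge0$ the image of
$$H^0(Q(e+j))\to H^0(\cO(de+j))$$
contains $f^*S_d\cdot H^0(\cO(j))$. Now $f^*S_1$ contains two coprime binary forms of degree $e$, so $f^*S_1\cdot H^0(\cO(j))=H^0(\cO(j+e))$ for all $j\ge e-1$. Thus the displayed map is onto for $j=e-1$. Since $H^1(Q(2e-1))=0$, the dual of \eqref{Qseq} gives $H^1(\cO(a+e-1))=0$.
\end{proof}

\begin{proposition}\label{deform}
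The dimension of $M_F$ is at most
$$(n-1)a+(2n-3)s+(n+1-p)\bigl(\tau_s(B)-\tau_s(A)\bigr)+\tau_s(D_d)+\frac{3e^2}{s}+2e.$$
\end{proposition}

Let $\FF$ be the variety of triples of subspaces $(L_0,\Lambda_0,\Pi_0)$ of $V$, of dimensions $1$, $n-1$, and $p$, with $L_0\subset\Lambda_0\cap\Pi_0$. It is smooth, being a fiber product of two Grassmann bundles over $\PP^n$. There is a $\GL(V)$-equivariant morphism $\PP^1\times M\to\FF$, whose restriction to our point of $M$ we denote by $b:\PP^1\to\FF$.

Let $T$ be the tangent space of $M$ at this point, and let $T^0$ be the kernel of the surjection $T\to S_d$. The derivative gives a map $T\to H^0(b^*T_\FF)$, which is injective on $T^0$. Let
$$\cP\subset\cG\subset b^*T_\FF$$
be the subsheaves generated by $T^0$ and by $T$. There is a surjection $S_d\otimes\cO\to\cG/\cP$, and hence an inclusion
$$\cN:=(\cG/\cP)^*\subset\Sym^dV\otimes\cO.$$
We have $\rk\cN=\rk\cG-\rk\cP$ and $\deg\cN\ge\deg\cP-\deg\cG$. As $\cP$ is globally generated and $s\ge1$, it follows that
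\begin{equation}\label{basic}
\dim M_F=\dim T^0\le h^0(\cP)\le\deg\cP+s\rk\cP\le\deg_{-s}\cG+\deg_s\cN.
\end{equation}
We estimate the two terms on the right separately.

\begin{lemma}\label{G}
$\deg_{-s}\cG\le(n-1)e+n\lambda+(3n-4)s+(p-1)\delta-(n+1-p)\tau_s(A)+2e.$
\end{lemma}

\begin{proof}
The bundle $b^*T_\FF$ has a filtration with quotients $f^*T_{\PP^n}$, $\Hom(\Lambda/L,Q)$, and $\Hom(\Pi/L,A')$. The values of $\deg_{-s}$ on these three bundles are
$$(n+1)e+ns,\qquad n\lambda-2e+2(n-2)s,\qquad (p-1)\delta-(n+1-p)\tau_s(A).$$
So it is enough to show that every quotient of $b^*T_\FF$ has degree at least $-2e$.

Forgetting $\Lambda_0$ maps $\FF$ to a flag variety, whose tangent bundle is globally generated. We may therefore consider only quotients of the relative tangent bundle $\Hom(\Lambda/L,Q)$. This is a quotient of $A^*\otimes Q$. Since $Q$ is globally generated, $A^*\otimes Q$ contains $A^*\oplus A^*$ as a subsheaf of full rank. The latter has degree $-2e$ and embeds in a trivial bundle, so its quotients have degree at least $-2e$. The same then holds for the quotients of $A^*\otimes Q$.
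\end{proof}

\begin{lemma}\label{twofacts}
The sheaf $\cN$ has the following properties.
\begin{itemize}
\item[(i)] $L^{d-1}\cdot\Lambda\subset\cN$.
\item[(ii)] If $\psi$ and $\ell$ are local sections of $\cN$ and of $\Pi^\perp\subset V^*\otimes\cO$, then $\ell\ctr\psi$ is a section of $\widetilde B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each $G\in S_d$ restricts to a linear function on $L_0^{d-1}\cdot\Lambda_0\subset\Sym^dV$. This defines a section $\sigma_G$ of a vector bundle on $\FF$, depending linearly on $G$. The inclusion $\Lambda\subset\widehat T$ says that $\sigma_F$ vanishes along $b$. So the derivative of $\sigma_F$ is an $\cO$-linear map
$$d\sigma_F:b^*T_\FF\to(L^{d-1}\cdot\Lambda)^*.$$
The same vanishing holds at all points of $M$. Hence if $\xi\in T$ has image $G\in S_d$, then $d\sigma_F(\xi)=-b^*\sigma_G$. It follows that $d\sigma_F$ kills $\cP$, and that the restriction map $S_d\otimes\cO\to(L^{d-1}\cdot\Lambda)^*$ factors through $\cG/\cP$. Dualizing gives (i).

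(ii) As $\widetilde B$ is a subbundle, it suffices to check this at a general point $z\in\PP^1$, where $\cP$ and $\cG$ are subbundles of $b^*T_\FF$. Let $\ell\in\Pi_z^\perp$ and $v\in\Lambda_z$. The endomorphism $\alpha:y\mapsto\ell(y)v$ of $V$ kills $\Pi_z$ and $L_z$, and it preserves $\Lambda_z$. So the vector field which it induces on $\FF$ vanishes at $b(z)$.

Since $M$ is invariant, $\alpha$ also gives an element of $T$, whose image in $S_d$ is $-\ell\,\partial_vF$. The corresponding section of $\cG$ vanishes at $z$, so $\ell\,\partial_vF$ maps to zero in the fiber of $\cG/\cP$ at $z$. Therefore, for $\psi$ in the fiber of $\cN$,
$$\nabla(\ell\ctr\psi)(v)=\langle\ell\,\partial_vF,\psi\rangle=0.$$
This holds for all $v\in\Lambda_z$, so $\nabla(\ell\ctr\psi)\in Q_z^*$.
\end{proof}

\begin{lemma}\label{N}
$\deg_s\cN\le-(n-1)\bigl((d-1)e+s\bigr)-\lambda+\tau_s(D_d)+(n+1-p)\tau_s(B)+2e^2/s.$
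\end{lemma}

\begin{proof}
Consider the subbundles
$$L^{d-1}\cdot\Lambda\ \subset\ L^{d-1}\cdot V\ \subset\ \Sym^d\Pi+L^{d-1}\cdot V\ \subset\ \Sym^dV\otimes\cO,$$
and the induced filtration of $\cN$. We bound $\deg_s$ on its four graded pieces.

By Lemma \ref{twofacts} (i), the first piece is $L^{d-1}\otimes\Lambda$. It contributes exactly $-(n-1)((d-1)e+s)-\lambda$.

The second piece is a subsheaf of $L^{d-1}\otimes Q$. Since $Q$ is globally generated, the summands of this bundle have degree at most $\lambda-(d-1)e=a-e<0$. So this piece contributes at most $0$.

The third piece is a subsheaf of $D_d$, and contributes at most $\tau_s(D_d)$.

For the last piece, contraction with $\Pi^\perp=(A')^*$ defines a map
$$\Sym^dV\otimes\cO\to A'\otimes\bigl((\Sym^{d-1}V\otimes\cO)/L^{d-1}\bigr).$$
Its kernel is $\Sym^d\Pi+L^{d-1}\cdot V$. Indeed, if $x$ is a local generator of $L$ and $\ell\in\Pi^\perp$, then $\ell\ctr(x^{d-1}v)=\frac1d\ell(v)x^{d-1}$. So an element of the kernel can be corrected by some $x^{d-1}v$ to one which is killed by all of $\Pi^\perp$. By Lemma \ref{twofacts} (ii), the last piece is therefore a subsheaf of $A'\otimes B$.

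Let $\mu\in[0,s]$ and $\nu\ge0$ be the degrees of a summand of $A'$ and of a summand of $B$. Then
$$(\mu+\nu-s)_+\le(\nu-s)_++\mu\nu/s.$$
This is clear if $\nu\ge s$, and it follows from $(s-\mu)(s-\nu)\ge0$ if $\nu\le s$. Summing over all pairs of summands, and using \eqref{small} and Lemma \ref{clemens}, we get
$$\tau_s(A'\otimes B)\le(n+1-p)\tau_s(B)+\frac{\delta\deg B}{s}\le(n+1-p)\tau_s(B)+\frac{2e^2}{s}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
Substitute Lemmas \ref{G} and \ref{N} in \eqref{basic}. The result follows because $e+\lambda-(d-1)e=a$ and, by \eqref{small}, $(p-1)\delta\le e^2/s$.
\end{proof}

\section{Linear series on rational curves}

In this section $(F,f,\Lambda)$ is an arbitrary admissible triple of type $a$; the form $F$ need not be general. We prove two estimates.

\begin{proposition}\label{compare}
For every real number $s>1$,
$$\tau_s(B)\le\tau_s(A)+(-a-1)_+.$$
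\end{proposition}

\begin{proposition}\label{vertical}
Let $s\ge1$, $\Pi=\Pi_s$, and $w=h^0(\Pi^*)$.
\begin{itemize}
\item[(i)] $\tau_s(D_d)\le p(d-1)e+e$.
\item[(ii)] If $s\ge2$, and $q$ is a positive integer with $q(w-2)\ge e$, then $\tau_s(D_d)\le(3q+2)pe$.
\end{itemize}
\end{proposition}

We begin by describing the linear series attached to $\Pi_t$. Write $A=\bigoplus\cO(\mu_i)$.

\begin{lemma}\label{series}
Let $t\ge1$. Restriction to $L$ identifies $W=H^0(\Pi_t^*)$ with a base point free subspace of $H^0(\cO(e))$ of dimension
$$w=e+1-\sum_{\mu_i>t}(\mu_i-1).$$
The zero scheme $\Delta$ of a general element of $W$ consists of $e$ distinct points, and any set of at most $w-1$ of them imposes independent conditions on $W$.
\end{lemma}

\begin{proof}
In the exact sequence $0\to(A_{>t})^*\to\Pi_t^*\to\cO(e)\to0$, the first term has no sections and the second is globally generated. This gives the injectivity and the dimension. The space $W$ contains $f^*V^*$, so it is base point free and maps $\PP^1$ birationally onto a non-degenerate curve of degree $e$ in $\PP^{w-1}$. If $w=2$, then $e=1$ and the last assertion is clear. Otherwise it is the general position theorem \cite[Chapter III, \S1]{acgh}.
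\end{proof}

For spaces of binary forms $W$ and $N$, we denote by $W^jN$ the span of the products of $j$ elements of $W$ and one element of $N$. The first step in the next proof is a known fact about products of linear codes (see \cite{randriam}); the second follows Castelnuovo.

\begin{lemma}\label{product}
Let $W$ be as in Lemma \ref{series}, and let $N\subset H^0(\cO(k))$ be a subspace, where $k\le e-1$ and $w+\dim N\ge e+2$. Then the codimension of $W^jN$ in $H^0(\cO(je+k))$ is a non-increasing function of $j\ge0$.
\end{lemma}

\begin{proof}
Since $w\le e+1$, we have $N\ne0$. Let $\sigma\in W$ be general, so that its zero set $\Delta$ avoids the base points of $N$. We claim that $WN\to H^0(\cO_\Delta)\cong\CC^e$ is onto.

Suppose not, and let $\theta\ne0$ be a linear function on $\CC^e$ which kills the image. Let $\Sigma\subset\Delta$ be its support and $m=|\Sigma|$. Multiplication by $\theta$ embeds $N|_\Sigma$ in the space of linear functions supported on $\Sigma$ which kill $W$. By Lemma \ref{series}, this space has dimension $(m-w+1)_+$. On the other hand, $N|_\Sigma\ne0$. Moreover $N$ restricts injectively to $\Delta$, because $k<e$, so $\dim N|_\Sigma\ge\dim N-(e-m)$. Hence $\dim N-e+m\le m-w+1$, contrary to the hypothesis. This proves the claim.

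Some element of $W$ vanishes nowhere on $\Delta$, so $W^jN$ maps onto $H^0(\cO_\Delta)$ for every $j\ge1$. The kernel contains $\sigma W^{j-1}N$. Therefore $\dim W^jN\ge\dim W^{j-1}N+e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Put $a'=\max(a,-1)$, so $-1\le a'<e$, and choose a subsheaf $\cO(e-a')\subset\cO(e-a)$. Let $E\subset Q^*$ and $B^\flat\subset B$ be its preimages in \eqref{Qseq} and \eqref{Bseq}. Since $B^\flat$ has colength $a'-a=(-a-1)_+$ in $B$, we have $\tau_s(B)\le\tau_s(B^\flat)+(-a-1)_+$. So it suffices to show that $\tau_s(B^\flat)\le\tau_s(A)$.

Write $B^\flat=\bigoplus\cO(\nu_j)$. We will prove that
\begin{equation}\label{each}
\sum_{\nu_j>t}(\nu_j-1)\le\sum_{\mu_i>t}(\mu_i-1)\qquad\text{for every }t\ge1.
\end{equation}
This is enough. Indeed, for every real number $y$,
$$(y-s)_+=(s-1)\int_s^\infty\frac{(y-1)\,\mathbf 1_{y>t}}{(t-1)^2}\,dt,$$
so integrating \eqref{each} gives $\tau_s(B^\flat)\le\tau_s(A)$.

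Fix $t\ge1$, and let $W=H^0(\Pi_t^*)$ and $w=\dim W$. By \eqref{Bseq}, the map
$$H^0(B^\flat_{>t}(-2))\to H^0(\cO(e-a'-2))$$
is injective. Let $N$ be its image. The left side of \eqref{each} is $\dim N$, so by Lemma \ref{series} we have to show that $w+\dim N\le e+1$. Let
$$\eta\in H^1(\cO(a'-de))=H^0(\cO(de-a'-2))^*$$
be the class of the extension
\begin{equation}\label{Eseq}
0\to\cO(-(d-1)e)\to E\to\cO(e-a')\to0.
\end{equation}

We first show that $\eta$ vanishes on $W^{d-1}N$. Let $U\subset\widetilde B$ be the preimage of $B^\flat_{>t}$. Contraction with $L^\perp=A^*$ induces a map $B^\flat\to A\otimes\Sym^{d-2}V$, and this map sends $B^\flat_{>t}$ into $A_{>t}\otimes\Sym^{d-2}V$. So $U$ is killed by contraction with $\Pi_t^\perp$, that is,
$$L^{d-1}\subset U\subset\Sym^{d-1}\Pi_t.$$
The map $\nabla$ sends the sequence $0\to L^{d-1}\to U\to B^\flat_{>t}\to0$ to \eqref{Eseq}, and it is an isomorphism on the first terms. Hence for $\gamma\in N$, the class $\eta\gamma\in H^1(L^{d-1}(-2))$ maps to zero in $H^1(U(-2))$, and so also in $H^1((\Sym^{d-1}\Pi_t)(-2))$. By Serre duality, $\eta\gamma$ kills the image of $H^0(\Sym^{d-1}\Pi_t^*)$ in $H^0(\cO((d-1)e))$. This image contains $W^{d-1}$, as required.

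Next we show that the space $\eta W\subset H^0(\cO((d-1)e-a'-2))^*$ is large. Twisting \eqref{Eseq} by $\cO(a')$, we see that the kernel of multiplication by $\eta$ on $H^0(\cO(e))$ is the image of $H^0(E(a'))$. The bundle $E$ is a subsheaf of $V^*\otimes\cO$, so both summands of $E(a')$ have degree at most $a'$. One of them is negative, since
$$\deg E(a')=a'-(d-2)e<0.$$
Thus $h^0(E(a'))\le a'+1$, and $\dim\eta W\ge w-a'-1$.

The elements of $\eta W$ vanish on $W^{d-2}N$, so $W^{d-2}N$ has codimension at least $w-a'-1$. If $w+\dim N\ge e+2$, then Lemma \ref{product} applies with $k=e-a'-2$, and gives
$$w-a'-1\le\operatorname{codim}W^{d-2}N\le\operatorname{codim}N=e-a'-1-\dim N.$$
Then $w+\dim N\le e$, which is a contradiction. This proves \eqref{each}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vertical}]
(i) The bundle $D_d$ is a subbundle of $(\Sym^dV\otimes\cO)/(L^{d-1}\cdot\Pi)$, which is globally generated of degree $p(d-1)e+\delta$. So every subsheaf of $D_d$ has degree at most $p(d-1)e+e$.

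(ii) We regard a section $G$ of $\Sym^j\Pi^*$ as a form on the fibers of $\Pi$. Let $x$ be the tautological section of $\Pi(e)$. The value $G(x)$ is a section of $\cO(je)$, and the fiberwise differential $dG_x$ is a section of $\Pi^*((j-1)e)$. Up to a non-zero scalar, the map $G\mapsto dG_x$ is dual to the inclusion $L^{j-1}\otimes\Pi\subset\Sym^j\Pi$. Let $J_j$ be the image of the induced map
$$H^0((\Sym^j\Pi^*)(1))\to H^0(\Pi^*((j-1)e+1)).$$
By Serre duality, $\tau_2(D_j)=h^0(D_j(-3))$ is the codimension of $J_j$. In particular,
$$\tau_2(D_j)\le h^0(\Pi^*((j-1)e+1))=\delta+p((j-1)e+2)\le(j+2)pe.$$
As $\tau_s(D_d)\le\tau_2(D_d)$, it remains to show that $\tau_2(D_{j+1})\le\tau_2(D_j)$ for $j\ge3q$. Equivalently, we need $\dim J_{j+1}\ge\dim J_j+pe$ for such $j$.

Let $\sigma\in W=H^0(\Pi^*)$ be general, and let $\Delta$ be the zero set of $\sigma(x)$. Consider the $\cO$-linear map
$$\phi:\Pi^*((j-1)e+1)\to\Pi^*(je+1),\qquad\phi(\theta)=\sigma(x)\theta+\tfrac1j\theta(x)\sigma.$$
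By the formulas of Leibniz and Euler, $\phi(dG_x)=d(\sigma G)_x$, so $\phi(J_j)\subset J_{j+1}$. In local trivializations, $(\phi-\sigma(x))(\phi-\frac{j+1}{j}\sigma(x))=0$. Hence $\phi$ is injective, and its cokernel, which has length $pe$, is killed by $\sigma(x)^2$. So it suffices to show that $J_{j+1}$ maps onto the sections of $\Pi^*(je+1)$ over the divisor $2\Delta$.

Let $z\in\Delta$. Divide the other points of $\Delta$ into $q$ sets of at most $w-2$ points. By Lemma \ref{series}, there is a product $R$ of $q$ elements of $W$ such that $R(x)$ vanishes on $\Delta\setminus\{z\}$ but not at $z$. Choose $\sigma'\in W$ such that $\sigma'(x)$ does not vanish at $z$, and put $H=R^3\sigma'^{\,j-3q}$. For every $\ell\in H^0(\Pi^*(1))$, the space $J_{j+1}$ contains
$$d(H\ell)_x=H(x)\ell+\ell(x)dH_x.$$
This section vanishes to order at least $2$ at the points of $\Delta\setminus\{z\}$. Near $z$, it is obtained from $\ell$ by an invertible $\cO$-linear map, whose eigenvalues are among $H(x)$ and $(j+1)H(x)$. Since $\Pi^*$ is globally generated, the restriction of $\ell$ to $2z$ can be prescribed arbitrarily. Letting $z$ run through $\Delta$ gives the surjectivity.
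\end{proof}

\section{Proof of Theorem \ref{main}}

On a general hypersurface of degree $3\le d\le n-1$, the non-free lines sweep out a divisor (\cite[Proposition 6.3]{bk}). Their covers of degree $e$ lie in $Z_\rho$ for every $\rho\ge0$. So $Z_\rho$ is not empty, and the lower bound follows from \eqref{expected}.

We prove the two upper bounds for all $\rho\ge0$, first for the morphisms $f\in Z_\rho$ which are birational onto their images. Projecting $f^*T_X$ onto a smallest summand gives an admissible triple of some type $a\le\rho-1$. As $F$ is general, this triple lies in one of finitely many dominant strata $M$. So it is enough to bound the dimension of the image of $M_F$ in $\Mor_e(\PP^1,X)$.

Let $s>1$. Since $0\le n+1-p\le n$, and $a\ge-e$ by Lemma \ref{clemens}, Proposition \ref{compare} gives
\begin{align*}
(n-1)a+(n+1-p)\bigl(\tau_s(B)-\tau_s(A)\bigr)&\le(n-1)a+n(-a-1)_+\\
&\le(n-1)\max(a,-1)+e\\
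&\le(n-1)(\rho-1)+e.
\end{align*}
Now $\edim(\rho)=(n-1)(\rho-1)+2n-3$, so Proposition \ref{deform} yields
\begin{equation}\label{master}
\dim M_F-\edim(\rho)\le2n(s-1)+\tau_s(D_d)+\frac{3e^2}{s}+3e.
\end{equation}

For the first bound, Proposition \ref{vertical} (i) and \eqref{small} give $\tau_s(D_d)\le(d-1)e^2/s+de$. Take $s=1+e\sqrt{(d+2)/(2n)}$. Then the right side of \eqref{master} is at most
$$2n(s-1)+\frac{(d+2)e^2}{s}+(d+3)e\le\left(2\sqrt{2n(d+2)}+d+3\right)e\le6\sqrt{dn}\;e.$$
In the last step we used $d+2\le2d$ and $d+3\le2d\le2\sqrt{dn}$.

For the second bound, put $\kappa=n^{1/3}$, so $\kappa>3/2$, and take $s=2+e/\kappa$. Then $p\le\kappa+1$. The number $w=h^0(\Pi^*)=\delta+p$ is constant on $M$, and there are two cases.

Suppose $w>s$. Then $q=\lceil\kappa\rceil$ satisfies $q(w-2)\ge e$, so by Proposition \ref{vertical} (ii), $\tau_s(D_d)\le(3\kappa+5)(\kappa+1)e$. The right side of \eqref{master} is at most
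$$2n+(5\kappa^2+11\kappa+8)e\le2n+16\kappa^2e.$$

Suppose $w\le s$. In this case we count the morphisms $f$ directly. The pair $L\subset\Pi$ is a morphism from $\PP^1$ to a flag variety, and it determines $f$. The tangent space to the scheme of such morphisms has dimension at most
\begin{align*}
h^0(\Hom(\Pi,A'))+h^0(\Hom(L,\Pi/L))&=\bigl((n+1)w-p^2\bigr)+(pe-\delta+p-1)\\
&\le(n+1)s+pe\\
&\le2n+2+3\kappa^2e.
\end{align*}
This is at most $\edim(\rho)+2n+16\kappa^2e$, because $\edim(\rho)\ge n-2\ge2$.

It remains to treat multiple covers. Each of the two bounds just proved has the form $c_0+c_1e$, where $c_1\ge2$ and neither constant depends on $e$. We may assume that $X$ is general for all degrees up to $e$. Write $f\in Z_\rho$ as $g\circ h$, where $g$ is birational onto its image and $h:\PP^1\to\PP^1$ has degree $k\ge2$. Since $\rho\ge0$, a cover of a $\rho$-free morphism is $\rho$-free, so $g\in Z_\rho(X,e/k)$. The maps $h$ depend on $2k+1$ parameters, and the factorization can be changed by any automorphism of $\PP^1$. Hence these $f$ form a family of dimension at most
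$$c_0+c_1e/k+2k-2\le c_0+c_1e,$$
since $e-e/k\ge k-1$. This completes the proof. \qed

\section{Large families of non-free curves}

The families which prove Theorem \ref{lower} lie in a hyperplane section with a very degenerate double point, and their members pass through this point many times.

\begin{lemma}\label{hessian}
Let $X=\{F=0\}\subset\PP^n$ be a hypersurface of degree $d\ge3$. There is a point of $X$ at which the Hessian matrix of $F$ has corank at least $\sqrt{2n}-\frac32$.
\end{lemma}

\begin{proof}
Let $c$ be the largest integer with $\binom{c+1}{2}\le n-1$. Then $(c+\frac32)^2>(c+1)(c+2)\ge2n$. The symmetric matrices of corank at least $c$ form a cone of codimension $\binom{c+1}{2}$ in the space of all symmetric matrices. The Hessian maps the affine cone over $X$, which has dimension $n$, to this space. It sends the vertex to $0$, since $d\ge3$. So the preimage of the cone of matrices of corank at least $c$ has dimension at least $n-\binom{c+1}{2}\ge1$ at the vertex.
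\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $o\in V$ represent a point as in Lemma \ref{hessian}, let $K\subset V$ be the kernel of the Hessian at $o$, and let $c=\dim K$. As $n\ge d^2$, we have $c\ge d-1$. By Euler's formula, the Hessian sends $o$ to $(d-1)dF_o\ne0$. Hence $o\notin K$, and $dF_o$ vanishes on $K$. It follows that for $y\in K$,
$$F(uo+y)=\sum_{j=3}^du^{d-j}F_j(y),$$
where $F_j$ is a form of degree $j$ on $K$.

Let $m=\lceil e/2\rceil+1$, so $m\le e$. Consider the triples
$$u\in H^0(\cO(e)),\qquad\sigma\in H^0(\cO(m)),\qquad y\in K\otimes H^0(\cO(e-m))$$
for which $f=uo+\sigma y$ vanishes nowhere on $\PP^1$. This is an open condition. The form $F(f)$ is divisible by $\sigma^3$, so $F(f)=0$ amounts to $de-3m+1$ polynomial equations on the triple. These equations have solutions. Indeed, since $c\ge d-1$, the forms $F_3,\dots,F_d$ have a common zero $y_0\ne0$, and we may take $y=vy_0$, with $\sigma v\neq 0$ and $u$ coprime to $\sigma v$.

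The morphism defined by $f$ determines $u$ and $\sigma y$ up to a common scalar, and $\sigma y\ne0$ determines $\sigma$ up to a scalar and finitely many choices. So these morphisms form a subset of $\Mor_e(\PP^1,X)$ of dimension at least
$$(e+1)+(m+1)+c(e-m+1)-(de-3m+1)-2\ \ge\ c\left\lfloor\frac e2\right\rfloor-(d-3)e.$$

We claim that they all lie in $Z_{-1}$. Since $y$ takes values in the kernel of the Hessian,
$$dF_f\equiv u^{d-1}dF_o\pmod{\sigma^2},$$
and $u$ does not vanish at the zeros of $\sigma$. With $L$ and $\widehat T$ as in Section 2.1, the linear form $dF_o$ vanishes on $L$, and the induced map $\widehat T/L\to\cO$ is therefore divisible by $\sigma^2$. This map is not zero, since otherwise $\widehat T$ would be a constant subspace of $V$, whereas $\deg\widehat T=-(d-1)e$. We obtain a non-zero map $f^*T_X\to\cO(e-2m)$. As $e-2m\le-2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
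By \cite{hrs} or \cite{ry}, $\Mor_e(\PP^1,X)$ has pure dimension $e(n+1-d)+n-1=\chi(f^*T_X)$. Its tangent space at $f$ is $H^0(f^*T_X)$, so its singular locus is $Z_{-1}\subset Z_0$. The upper bound is the case $\rho=0$ of Theorem \ref{main}. For the lower bound, we use Theorem \ref{lower} together with $\lfloor e/2\rfloor\ge e/3$ and $d\le\sqrt n/5$:
$$\dim Z_{-1}\ge\left(\frac{\sqrt{2n}}{3}-d\right)e\ge\left(\frac{\sqrt2}{3}-\frac15\right)\sqrt n\;e\ge\frac14\sqrt n\;e.\qedhere$$
\end{proof}

\begin{remark}\label{fermat}
The same construction shows that Theorem \ref{main} fails for special smooth hypersurfaces. Let $F=\sum_{i=0}^nx_i^d$, let $o=(1,\zeta,0,\dots,0)$ with $\zeta^d=-1$, and let $K=\{x_0=x_1=0\}$. For $f=uo+\sigma y$ as above, we now have
$$F(f)=\sigma^dF(y),\qquad dF_f\equiv u^{d-1}dF_o\pmod{\sigma^{d-1}}.$$
So if $F(y)=0$, then $f$ is non-free as soon as $(d-1)m>e$. Taking $m=\lfloor e/(d-1)\rfloor+1$ and counting parameters as before gives
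$$\dim Z_0\ge(n-1-d)(e-m)+e+m+n-2.$$
For fixed $d$ and large $n$ and $e$, this is asymptotic to $\frac{d-2}{d-1}ne$.
\end{remark}

\end{document}
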